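# PERTURBATIVE QUANTUM GRAVITY ON AN ARBITRARY ROBERTSON-WALKER BACKGROUND

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

We obtain the Feynman rules, in a local gauge, for gravity and the scalar field or irrotational fluid which supports a Robertson-Walker universe. The scale factor, spatial curvature, sound speed and dimension $D\ge4$ are arbitrary, provided that $\rho+p$ and the squared sound speed are positive. All propagators follow from three second order mode equations. For analytic, spatially flat backgrounds we also determine when some gauge reduces the retarded propagators to finitely many derivatives of scalar propagators. This happens if and only if sound travels at the speed of light and two of the mode operators are related by Darboux transformations. It fails for the radiation-matter transition. As an application we find the leading correction to Newton's law on these backgrounds in four dimensions, and correct the force previously found for the matter era.

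## 1. Introduction

A homogeneous and isotropic universe of dimension $D=d+1\ge4$ has the line element
$$d\hat s^2=a^2(\eta)\,\gamma_{\mu\nu}dx^\mu dx^\nu=a^2(\eta)\left(-d\eta^2+\gamma_{ij}dx^idx^j\right),\tag{1.1}$$
where $\gamma_{ij}$ has constant curvature $K$. The physical perturbations of such a universe are well understood [1]. Solving the constraints to isolate them, however, makes the interactions non-local. For loop computations one prefers to add a local gauge fixing term, and one must then find the propagator of every component of the metric.

Iliopoulos, Tomaras, Tsamis and Woodard [2] did this for flat, four-dimensional power law backgrounds driven by a canonical scalar. As in de Sitter spacetime [3], their propagators are constant tensors times scalar propagators. Abramo and Woodard [4] allowed a general flat scale factor by diagonalizing the field equations on shell, at the price of an inverse Laplacian. They remarked that no local change of variables removes the mixing in general. Power laws in $D$ dimensions were treated in [5], and Fröb and Lima [6] treated general flat backgrounds in exact gauges. All of these constructions assume $K=0$ and unit sound speed. They therefore exclude closed and open universes, and their radiation era does not have the perturbations of a radiation fluid.

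Related gauges have been used classically [7,8]. In particular, Kopeikin and Petrov [8] separated the tensor components of the linearized equations in the presence of curvature and a fluid. Their scalar sector remained coupled, and they solved it in special flat cases.

In Section 3 we construct the complete Feynman rules without either restriction, for the matter source described in Section 2. The gauge extends that of [2], and the diagonal variables extend those of [4]. The new point is that the gauge-fixed action factorizes for any curvature and sound speed. In Section 4 we prove a necessary and sufficient condition, valid for all gauges at once, for removing the inverse Laplacian. Section 5 treats the force due to a point mass, and Section 6 contains our conclusions.

## 2. The source of the background

With $\kappa^2=16\pi G$, the Lagrangian is
$$\mathcal L=\sqrt{-g}\left[\kappa^{-2}R+P(X,\varphi)\right],\qquad X=-\tfrac12g^{\mu\nu}\partial_\mu\varphi\,\partial_\nu\varphi .\tag{2.1}$$
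On a background $\varphi=\hat\varphi(\eta)$ the pressure, density and sound speed are [1]
$$p=P,\qquad \rho=2XP_X-P,\qquad c^2=\frac{P_X}{P_X+2XP_{XX}} .\tag{2.2}$$
A canonical scalar has $c=1$. An irrotational fluid with $p=c^2\rho$ has $P\propto X^{(1+c^2)/2c^2}$.

A prime or a $\partial$ denotes $\partial/\partial\eta$, and $\mathcal H=a'/a$. The Friedmann equations are
$$\kappa^2a^2\rho=d(d-1)(\mathcal H^2+K),\qquad \kappa^2a^2(\rho+p)=2n\,w^2,\tag{2.3}$$
where
$$n=\frac{d-1}{d-2},\qquad w^2=(d-2)(\mathcal H^2-\mathcal H'+K).\tag{2.4}$$
We assume $w^2>0$ and $c^2>0$. Any functions $a(\eta)$ and $c(\eta)$ obeying these inequalities can be realized. Let $\hat\varphi$ be the co-moving time, regard $\rho$, $p$ and $c$ as functions of it, and take
$$P=p+\tfrac12(\rho+p)(2X-1)+\tfrac18(\rho+p)(c^{-2}-1)(2X-1)^2 .\tag{2.5}$$
The scalar equation of motion then follows from (2.3) by energy conservation.

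We shall use the abbreviations
$$\theta=a^{(d-1)/2},\qquad \alpha=\frac{\theta'}{\theta},\qquad b=\frac{d-3}{2}\,\mathcal H,\qquad u=b+\frac{w'}{w}.\tag{2.6}$$

## 3. The Feynman rules

### 3.1 The Quadratic Lagrangian

The quantum fields are defined by $g_{\mu\nu}=a^2(\gamma_{\mu\nu}+\psi_{\mu\nu})$ and $\varphi=\hat\varphi+\hat\varphi'\tau$, with
$$\psi_{00}=-2\Phi,\qquad \psi_{0i}=B_i,\qquad \psi_{ij}=\sigma_{ij}-\frac{2\Phi}{d-2}\gamma_{ij}.\tag{3.1}$$
No transversality or trace condition is imposed. Indices and covariant derivatives refer to $\gamma$, and a tensor written without indices is its trace. A linearized diffeomorphism $\xi^\mu=(T,\xi^i)$ acts as
$$\delta\tau=T,\quad \delta\Phi=T'+\mathcal HT,\quad \delta B_i=\xi_i'-\nabla_iT,\quad \delta\sigma_{ij}=2\nabla_{(i}\xi_{j)}+\frac{2S}{d-2}\gamma_{ij},\tag{3.2}$$
where $S=T'+2\alpha T$.

Two spatial operators occur. The first is the Lichnerowicz operator minus $2(d-1)K$. On scalars, vectors and symmetric tensors it is
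$$\begin{aligned}Lf&=-\nabla^2f-2(d-1)Kf,\qquad LB_i=-\nabla^2B_i-(d-1)KB_i,\\ L\sigma_{ij}&=-\nabla^2\sigma_{ij}+2K(\sigma_{ij}-\gamma_{ij}\sigma).\end{aligned}\tag{3.3}$$
It commutes with traces, divergences and symmetrized gradients [9]. The second acts on scalars:
$$Q=-\nabla^2-dK=L+(d-2)K.\tag{3.4}$$
We also define
$$\begin{aligned}M&=\Phi'+(d-2)\mathcal H\Phi-w^2\tau, & Y&=\tau'+\mathcal H\tau-\Phi,\\ e_{ij}&=\tfrac12\sigma'_{ij}-\nabla_{(i}B_{j)}, & \mathcal K_{ij}&=e_{ij}-\frac{M}{d-2}\gamma_{ij},\\ V_i&=\nabla^j\sigma_{ij}-\tfrac12\nabla_i\sigma, & \mathcal E&=-\tfrac14\sigma^{ij}L\sigma_{ij}+\tfrac18\sigma L\sigma+\tfrac12V^iV_i .\end{aligned}\tag{3.5}$$
Here $\sqrt\gamma\,\mathcal E$ is the standard quadratic part of $\sqrt{\bar h}\,\big(R[\bar h]-(d-1)(d-2)K\big)$ for $\bar h=\gamma+\sigma$. That functional is stationary at $\bar h=\gamma$ [9].

Writing $\simeq$ for equality up to total derivatives, we claim that the quadratic part of (2.1) is
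$$\kappa^2\mathcal L^{(2)}\simeq\theta^2\sqrt\gamma\left\{\mathcal K^{ij}\mathcal K_{ij}-\mathcal K^2+\mathcal E+n\left[\frac{w^2}{c^2}Y^2-\Phi Q\Phi-w^2\tau Q\tau\right]\right\}.\tag{3.6}$$
The true quadratic action is invariant under (3.2), and $\tau=0$ can be reached off shell. It therefore suffices to verify (3.6) at $\tau=0$ and to show that it is invariant.

*Step I.* Set $\tau=0$ and expand in the manner of [10]. Let the lapse be $aN$, the spatial metric $a^2h_{ij}$, and the extrinsic curvature $(\mathcal H\delta^i_j+\mathcal K^i{}_j)/a$. At first order this $\mathcal K_{ij}$ agrees with (3.5). After one partial integration, the part of the ADM kinetic term which is not quadratic in $\mathcal K_{ij}$ equals
$$\theta^2\sqrt h\left[2(d-1)(\mathcal H'-\mathcal H^2)+d(d-1)\mathcal H^2N\right].$$
Because $X\propto N^{-2}$, we have $NP=(\rho+p)-\rho N+(\rho+p)(N-1)^2/2c^2+\dots$ Using (2.3) and dropping cubic terms,
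$$\kappa^2\mathcal L\simeq\theta^2\sqrt h\left\{\mathcal K^{ij}\mathcal K_{ij}-\mathcal K^2+NR[h]+(d-1)K(2-dN)+\frac{nw^2}{c^2}(N-1)^2\right\}.\tag{3.7}$$
Now put $h=N^{-2/(d-2)}\bar h$, so that $N=1+\Phi$ and $\bar h=\gamma+\sigma$ at first order. Then
$$\sqrt h\,NR[h]\simeq\sqrt{\bar h}\left[R[\bar h]-n(\nabla\ln N)^2\right],\qquad \sqrt h\,(2-dN)=\sqrt{\bar h}\left[2-d+\frac{d\,\ln^2N}{d-2}+\dots\right].$$
No linear term survives, so second order redefinitions of the fields are immaterial. The quadratic terms are those of (3.6) at $\tau=0$.

*Step II.* Invariance under $\xi^i$ is immediate. Under $T$ one finds
$$\delta Y=0,\qquad \delta M=S'-(d-2)KT,\qquad \delta\mathcal K_{ij}=(\nabla_i\nabla_j+K\gamma_{ij})T.\tag{3.8}$$
Let $\mathcal R[\sigma]=\nabla^i\nabla^j\sigma_{ij}-\nabla^2\sigma-(d-1)K\sigma$ be the linearized scalar curvature. It annihilates symmetrized gradients, and $\mathcal R[f\gamma]=(d-1)Qf$. Hence
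$$\delta(\mathcal K^{ij}\mathcal K_{ij}-\mathcal K^2)\simeq2T\,\mathcal R[\mathcal K]=T\,\mathcal R[\sigma]'-2nTQM,\qquad \delta\mathcal E\simeq S\,\mathcal R[\sigma].$$
The remaining terms of (3.6) vary by $-2n\left[\Phi Q(T'+\mathcal HT)+w^2\tau QT\right]$. The sum, multiplied by $\theta^2$, is the time derivative of $\theta^2T(\mathcal R[\sigma]-2nQ\Phi)$ up to a spatial divergence. This establishes (3.6).

We fix the gauge by adding $-\theta^2\sqrt\gamma\,F^\mu F_\mu/2\kappa^2$, with
$$F_\mu=\nabla^\nu\psi_{\mu\nu}-\tfrac12\nabla_\mu\psi-2\alpha\,\psi_{\mu0}-2nw^2\tau\,\delta^0_\mu .\tag{3.9}$$
In components,
$$F_0=2nM-e,\qquad F_i=V_i-(B_i'+2\alpha B_i).\tag{3.10}$$
The temporal component gives
$$\mathcal K^{ij}\mathcal K_{ij}-\mathcal K^2+\tfrac12F_0^2=e^{ij}e_{ij}-\tfrac12e^2+nM^2 .$$
The term $-\frac12F^iF_i$ removes $\frac12V^iV_i$ from $\mathcal E$. Its cross term is
$$\theta^2V^i(B_i'+2\alpha B_i)\simeq\theta^2\left(\sigma'_{ij}\nabla^iB^j-\tfrac12\sigma'\nabla^iB_i\right),$$
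which cancels the cross term of $e^{ij}e_{ij}-\frac12e^2$. Finally, $(\nabla_{(i}B_{j)})^2-\frac12(\nabla^iB_i)^2\simeq\frac12B^iLB_i$. The gauge-fixed Lagrangian therefore splits into three blocks:
$$\begin{aligned}\frac{\kappa^2\mathcal L^{(2)}_{\rm GF}}{\sqrt\gamma}\simeq{}&\tfrac14\,\theta\left(\sigma^{ij}-\tfrac12\gamma^{ij}\sigma\right)\mathcal D_A(\theta\sigma_{ij})-\tfrac12\,\theta B^i\,\mathcal D_B(\theta B_i)\\&+n\theta^2\left[M^2+\frac{w^2}{c^2}Y^2-\Phi Q\Phi-w^2\tau Q\tau\right].\end{aligned}\tag{3.11}$$
The two operators in the first line, and a third which we need next, are
$$\begin{aligned}\mathcal D_A&=-\partial^2+U_A-L, & U_A&=\alpha^2+\alpha',\\ \mathcal D_B&=-\partial^2+U_B-L, & U_B&=\alpha^2-\alpha',\\ \mathcal D_C&=-\partial^2+U_C-c^2Q, & U_C&=w^2+u^2-u'.\end{aligned}\tag{3.12}$$

### 3.2 Factorization of the Mixed Block

Introduce
$$q=\theta\begin{pmatrix}\Phi\\ w\tau\end{pmatrix},\qquad W=\begin{pmatrix}b&-w\\-w&-u\end{pmatrix},\qquad \mathsf c=\begin{pmatrix}1&0\\0&c\end{pmatrix},\tag{3.13}$$
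and let $\mathcal A=\partial+W$ and $\mathcal A^\dagger=-\partial+W$. From (3.5) we have $\mathcal Aq=\theta\,(M,\,wY)^T$. The second line of (3.11) is thus $n\,q^T\mathcal Oq$ up to a total derivative, with
$$\mathcal O=\mathcal A^\dagger\mathsf c^{-2}\mathcal A-Q.\tag{3.14}$$

Reversing the factors gives $\mathcal A\mathcal A^\dagger=-\partial^2+W'+W^2$. The off-diagonal entry of $W'+W^2$ is $w(u-b)-w'=0$. By (2.4), its diagonal entries are
$$b'+b^2+w^2=U_B+(d-2)K,\qquad w^2+u^2-u'=U_C .$$
The curvature term in the first entry is exactly the difference $Q-L$. Consequently
$$\mathcal A\mathcal A^\dagger-\mathsf c^2Q=\mathcal D\equiv\begin{pmatrix}\mathcal D_B&0\\0&\mathcal D_C\end{pmatrix},\tag{3.15}$$
and we obtain the off-shell identities
$$\mathcal A\,\mathcal O=\mathcal D\,\mathsf c^{-2}\mathcal A,\qquad \mathcal O\,\mathcal A^\dagger=\mathcal A^\dagger\mathsf c^{-2}\,\mathcal D.\tag{3.16}$$

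### 3.3 The Propagators

A tilde marks quantities at the second point $\tilde x$. Let $\mathcal Y$ run over a complete orthonormal set of scalar, vector or symmetric tensor eigenfunctions of $L$. For each one choose a solution of $\mathcal D_I\Psi_I=0$ with $\Psi_I\Psi_I^{*\prime}-\Psi_I^*\Psi_I'=i$, of positive frequency at large eigenvalue. This choice specifies the state. The mode sum
$$i\Delta_I=\sum_{\mathcal Y}\mathcal Y\tilde{\mathcal Y}^*\left[\Theta(\eta-\tilde\eta)\,\Psi_I\tilde\Psi_I^*+\Theta(\tilde\eta-\eta)\,\Psi_I^*\tilde\Psi_I\right]\tag{3.17}$$
obeys $\mathcal D_I\Delta_I=\delta$. It carries the indices of the harmonics summed over.

Let $\Delta={\rm diag}(\Delta_B,\Delta_C)$ on scalars. The second identity in (3.16) gives
$$\mathcal O\,(\mathcal A^\dagger\Delta\,\mathcal A-1)=\mathcal A^\dagger\mathsf c^{-2}\mathcal A-\mathcal O=Q .$$
So $\mathcal O$ is inverted by
$$\mathcal G=\frac1Q\left[\mathbf t_B\tilde{\mathbf t}_B^T\Delta_B+\mathbf t_C\tilde{\mathbf t}_C^T\Delta_C-\delta\right],\qquad \mathbf t_B=\begin{pmatrix}\partial-b\\ w\end{pmatrix},\quad \mathbf t_C=\begin{pmatrix}w\\ \partial+u\end{pmatrix},\tag{3.18}$$
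where $\mathbf t_B$ and $\mathbf t_C$ are the columns of $-\mathcal A^\dagger$. The delta function cancels the contact term produced when $\partial\tilde\partial$ acts on the step functions. Thus $i\mathcal G$ is an ordinary time-ordered mode sum, with mode functions $Q^{-1/2}\mathbf t_B\Psi_B$ and $Q^{-1/2}\mathbf t_C\Psi_C$.

Inverting the three blocks of (3.11) gives our main result:
$$\boxed{\begin{aligned}\langle {\rm T}\,\sigma_{ij}\tilde\sigma_{kl}\rangle&=\frac{2\kappa^2}{\theta\tilde\theta}\left[i\Delta_{A\;ij,kl}-\frac{\gamma_{ij}\tilde\gamma_{kl}}{d-2}\,i\Delta_A\right],\\ \langle {\rm T}\,B_i\tilde B_j\rangle&=-\frac{\kappa^2}{\theta\tilde\theta}\,i\Delta_{B\;i,j},\\ \langle {\rm T}\,q\,\tilde q^T\rangle&=\frac{\kappa^2}{2n}\,i\mathcal G .\end{aligned}}\tag{3.19}$$
Correlators between different blocks vanish, and (3.1) converts (3.19) algebraically to $\psi_{\mu\nu}$. The vertices come from expanding (2.1) and are local. Nothing has been divided by $\mathcal H$, so the rules hold through the bounce or recollapse of a closed universe.

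The factor $Q^{-1}$ does not spoil causality. The first identity in (3.16) shows that the retarded inverse of $\mathcal O$ is
$$\mathcal G^{\rm ret}=\mathcal A^{-1}_{\rm ret}\;\mathsf c^2\,\Delta^{\rm ret}\,\mathcal A .\tag{3.20}$$
Here $\mathcal A^{-1}_{\rm ret}$ is a single time integral at fixed spatial position. For $c\le1$ the support of (3.20) therefore lies within the light cone.

Formula (3.18), and the choice (3.27) below, are used for harmonics with $L>0$ and, for scalars, $Q>0$. On $\mathbb R^d$ and $H^d$ this covers all but a set of measure zero. On $T^d$ it omits zero momentum. On $S^d$ it omits the Killing vectors and the harmonics built from scalars with $\ell=0,1$. These finitely many modes have no preferred vacuum. Formula (3.20) holds for them too, and their symmetric correlator belongs to the initial data.

### 3.4 Explicit Forms

Suppose that $\rho\propto a^{-2(1+1/\beta)}$, with $\beta$ and $c$ constant. For $K=0$ this means $a\propto|\eta|^\beta\propto t^s$, with $\beta=s/(1-s)$. For any $K$, equations (2.3) give
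$$\mathcal H^2+K=-\beta\mathcal H'=\frac{\beta^2}{z^2},\qquad \frac{w'}{w}=-\frac{\mathcal H}{\beta},\qquad z=\frac{\beta}{\sqrt K}\sin\frac{\sqrt K\,\eta}{\beta}.$$
Substitution in (3.12) brings all three mode equations to the form
$$\Psi_I''+\left[\omega_I^2-\frac{\nu_I^2-\frac14}{z^2}\right]\Psi_I=0,\tag{3.21}$$
with the parameters of Table 1.

| $I$ | $\nu_I$ | $\omega_I^2$ |
|---|---|---|
| $A$ | $\frac{d-1}2\beta-\frac12$ | $L+\left(\frac{d-1}2\right)^2K$ |
| $B$ | $\frac{d-1}2\beta+\frac12$ | $L+\left(\frac{d-1}2\right)^2K$ |
| $C$ | $\frac{d-1}2\beta+\frac12$ | $c^2Q+\left(\frac{d-3}2-\frac1\beta\right)^2K$ |

**Table 1:** Indices and frequencies for a constant equation of state and sound speed.

The solutions are $|z|^{1/2}$ times the following functions of order $\nu_I$:

- for $K=0$, Hankel functions of $\omega_I|\eta|$;
- for $K=1$, Legendre functions of $\cos(\eta/\beta)$, of degree $\beta\omega_I-\frac12$;
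- for $K=-1$, Legendre functions of $\cosh(\eta/\beta)$, of degree $i\beta\omega_I-\frac12$.

*A radiation fluid* in four dimensions has $\beta=1$ and $c^2=\frac13$. For every $K$ the normalized modes are elementary:
$$\Psi_A=\frac{e^{-i\omega_A\eta}}{\sqrt{2\omega_A}},\qquad \Psi_I=\frac{(\omega_I-i\mathcal H)\,e^{-i\omega_I\eta}}{\sqrt{2\omega_I(\omega_I^2-K)}}\quad(I=B,C).\tag{3.22}$$
For $K=0$ we cut the momentum integral off at $k_0$, as in [2]. With $\zeta=c|\eta-\tilde\eta|-i0$ and spatial separation $\Delta x$, the function needed in (3.18) is
$$\frac1Q\,i\Delta_C=\frac1{4\pi^2c}\left[J_2+\frac{J_4+i\zeta J_3}{c^2\eta\tilde\eta}\right],\tag{3.23}$$
where, in terms of the exponential integrals $E_j$,
$$J_j=\int_{k_0}^\infty\frac{dk}{k^j}\,\frac{\sin k\Delta x}{\Delta x}\,e^{-ik\zeta}=\frac{E_j\big(ik_0(\zeta-\Delta x)\big)-E_j\big(ik_0(\zeta+\Delta x)\big)}{2i\,k_0^{\,j-1}\Delta x}.\tag{3.24}$$
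Setting $c=1$ in these formulae gives $Q^{-1}i\Delta_B$.

*Pure gravity on de Sitter spacetime* has $w=0$ and no field $\tau$. Section 3.1 still applies, and the mixed block becomes the single operator $-\partial^2+b^2-b'-Q$ acting on $\theta\Phi$. This extends the propagator of [3] to the closed and open slicings.

*The flat power laws* with $d=3$ and $c=1$ provide a check. Here $\mathcal D_B=\mathcal D_C$, and
$$\partial\tilde\partial+w\tilde w=\frac1{1+s}\Big(\partial+\frac\beta\eta\Big)\Big(\tilde\partial+\frac\beta{\tilde\eta}\Big)+\frac s{1+s}\Big(\partial-\frac{\beta+1}\eta\Big)\Big(\tilde\partial-\frac{\beta+1}{\tilde\eta}\Big).$$
Each factor shifts the Hankel index by one unit and supplies a power of $k$, so $Q^{-1}=k^{-2}$ cancels. Thus $\mathcal G_{11}$ is the sum of scalar propagators of index $\beta-\frac12$ and $\beta+\frac32$, with weights $1/(1+s)$ and $s/(1+s)$. This is equation (3.38c) of [2].

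### 3.5 The Ghosts

Let $\xi^\mu$ now be anticommuting. The ghost Lagrangian is $\theta^2\sqrt\gamma\,\bar\xi^\mu\,\delta F_\mu$, where $F_\mu$ is varied with the full Lie derivative:
$$\delta\psi_{\mu\nu}=a^{-2}\pounds_\xi g_{\mu\nu},\qquad \delta\tau=\xi^\mu\partial_\mu\varphi/\hat\varphi'.$$
The field-dependent terms give local cubic vertices. The field-independent terms follow from (3.2), (3.8) and (3.10):
$$\theta\,\delta F_i=\mathcal D_A(\theta\xi_i),\qquad \theta\,\delta F_0=\mathcal D_B(\theta\xi_0).\tag{3.25}$$
The ghost propagators are therefore
$$\langle{\rm T}\,\xi_i(x)\,\bar\xi_j(\tilde x)\rangle=\frac{i\Delta_{A\;i,j}}{\theta\tilde\theta},\qquad \langle{\rm T}\,\xi_0(x)\,\bar\xi^0(\tilde x)\rangle=\frac{i\Delta_B}{\theta\tilde\theta}.\tag{3.26}$$

To make the state BRST invariant, let $\Psi_A$ depend on the harmonic only through the eigenvalue of $L$, and take, up to a phase,
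$$\Psi_B=L^{-1/2}(\partial-\alpha)\Psi_A,\qquad\text{so that}\qquad(\partial+\alpha)\Psi_B=-L^{1/2}\Psi_A.\tag{3.27}$$
If $\theta\xi_i\propto\Psi_A$ and $\theta T\propto\Psi_B$, then (3.2) gives $\theta\,\delta\sigma_{ij}\propto\Psi_A$, $\theta\,\delta B_i\propto\Psi_B$ and $\delta q=\mathbf t_B(\theta T)$. In the other direction, (3.15) gives
$$\mathcal A\,\mathbf t_B\Psi_B=-(Q\Psi_B,\,0)^T,\qquad \mathcal A\,\mathbf t_C\Psi_C=-(0,\,c^2Q\Psi_C)^T.$$
Hence positive frequency fields have $\theta F_i\propto\Psi_A$ and $\theta F_0\propto\Psi_B$. The free BRST transformation therefore does not mix creation and annihilation operators, and the vacuum of these modes is invariant.

The same formulae identify the two modes of the mixed block. The $B$ mode belongs to a residual gauge transformation. The $C$ mode has $F_\mu=0$ and is the physical sound wave of [1].

## 4. When the propagators reduce to scalar ones

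In the power law check the inverse Laplacian cancelled. We now determine when this can be arranged, in any gauge. Throughout this section $K=0$, the functions $a$ and $c$ are analytic, and $\lambda=k^2$. We consider retarded propagators at $\eta>\tilde\eta$, which do not depend on the state.

By a *scalar propagator* we mean the solution $\Delta(\eta,\tilde\eta;\lambda)$ of
$$(-\partial^2+U-c_*^2\lambda)\Delta=0,\qquad \Delta=0,\quad \partial\Delta=-1\quad\text{at }\eta=\tilde\eta.\tag{4.1}$$
The functions $U(\eta)$ and $c_*(\eta)\neq0$ are analytic, possibly complex, and otherwise arbitrary. Such a $\Delta$ is antisymmetric in the two times and entire in $\lambda$.

A kernel is *of scalar type* if, for times in some interval, it is a finite sum of terms
$$f(\eta,\tilde\eta)\times(\text{monomial in }\vec k)\times\partial^{\,j}\tilde\partial^{\,l}\Delta,\tag{4.2}$$
with $f$ analytic. Different terms may contain different scalar propagators. This class includes the propagators of [2,3]. It also includes those of any fields which are local differential expressions in decoupled scalars.

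Let $H_I=-\partial^2+U_I$. We shall prove the following criterion.

*The retarded propagators of $\psi_{\mu\nu}$ and $\tau$ are of scalar type in some gauge if and only if $c=1$ and there is a non-zero ordinary differential operator $\mathcal T$, with analytic coefficients on some interval, such that*
$$\mathcal TH_B=H_C\mathcal T.\tag{4.3}$$
*When this holds, they are of scalar type in the gauge (3.9).*

### 4.1 Necessity

*Step I.* By (3.8), the local field $\mathcal K_{12}-\partial_1\partial_2\tau$ is gauge invariant. Its commutator is the same in all gauges, and by hypothesis it is of scalar type. Evaluate it with (3.19). The contributions of $\sigma_{ij}$ and $B_i$ are of scalar type, so $k_1^2k_2^2\,\mathcal G_{22}$ is too.

Multiply by the harmonic polynomial ${\rm Re}\,(k_1+ik_2)^4$, average over the direction of $\vec k$, and divide by $\lambda^4$. Every polynomial in $\vec k$ is a sum of harmonic polynomials times powers of $\lambda$, so this operation turns it into a polynomial in $\lambda$. It turns $k_1^2k_2^2$ into a non-zero constant. Hence $\mathcal G_{22}=\sum_jP_j\Delta_j$, where the $P_j$ are differential operators in the two times, polynomial in $\lambda$. Comparison with (3.18) gives
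$$\lambda\sum_jP_j\Delta_j=w\tilde w\,\Delta_B+(\partial+u)(\tilde\partial+\tilde u)\Delta_C.\tag{4.4}$$

*Step II.* Fix $\tilde\eta$. Let $\mathbb F$ be the field of rational functions of $\lambda$ with coefficients meromorphic in $\eta$. The ring $\mathbb F[\partial]$ acts on meromorphic functions of $(\eta,\lambda)$.

Every operator of the form (4.1) is irreducible in this ring. Indeed, a right factor $\partial-\varrho$ would require $\varrho'+\varrho^2=U-c_*^2\lambda$. The right side has degree one in $\lambda$, while the left side has degree at least two or at most zero.

Each non-zero term of (4.4) therefore lies in a simple $\mathbb F[\partial]$-module, whose isomorphism class is fixed by the corresponding operator. A sum of simple modules is the direct sum of its isotypic components, so (4.4) holds separately in each class. If $\mathcal D_B$ and $\mathcal D_C$ belonged to different classes, we would have
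$$\lambda\sum_{j\sim B}P_j\Delta_j=w\tilde w\,\Delta_B ,$$
where the sum is restricted to the class of $\mathcal D_B$. The left side vanishes at $\lambda=0$ and the right side does not. The two modules are thus isomorphic. This means that some non-zero operator $f_0+f_1\partial$, with $f_0,f_1\in\mathbb F$, maps solutions of $\mathcal D_B$ to solutions of $\mathcal D_C$.

*Step III.* On Cauchy data this map is a matrix $\mathcal N(\eta,\lambda)$, rational in $\lambda$. If $\mathcal M_B$ and $\mathcal M_C$ are the evolution matrices from a generic time $\eta_0$ to $\eta$, then
$$\mathcal N(\eta,\lambda)=\mathcal M_C\;\mathcal N(\eta_0,\lambda)\;\mathcal M_B^{-1}.$$
Multiply the map by a polynomial in $\lambda$ which clears the denominators at $\eta_0$. The evolution matrices are entire and have unit determinant. So $\mathcal N$ is now both entire and rational in $\lambda$, and hence polynomial.

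Replace $\lambda$ by $H_B$, acting first. This gives a non-zero differential operator $\mathcal T$ such that $c^{-2}H_C\mathcal T-\mathcal TH_B$ annihilates every eigenfunction of $H_B$. An ordinary differential operator with analytic coefficients and an infinite dimensional kernel vanishes. Its leading coefficient then gives $c=1$, and (4.3) follows.

### 4.2 Sufficiency

Only the mixed block needs attention. We shrink the time interval whenever necessary, which happens finitely often.

*Step I.* We recall the Darboux transformation [11]. Let $\chi$ be a nowhere vanishing solution of $(-\partial^2+U)\chi=\lambda_1\chi$, and put $\varrho=\chi'/\chi$. Then $\partial-\varrho$ maps solutions for $U$ to solutions for $U^\sharp=U-2\varrho'$. Comparing initial values, the scalar propagators obey
$$(\partial-\varrho)(\tilde\partial-\tilde\varrho)\Delta=(\lambda-\lambda_1)\Delta^\sharp,\tag{4.5a}$$
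$$(\partial-\varrho)\Delta=-(\tilde\partial+\tilde\varrho)\Delta^\sharp.\tag{4.5b}$$

Equation (4.3) forces the leading coefficient of $\mathcal T$ to be constant. If $\mathcal T$ has positive order, its kernel is invariant under $H_B$ and so contains an eigenfunction $\chi$. Then $\partial-\varrho$ is a right factor of $\mathcal T$, and the quotient intertwines $H_B^\sharp$ with $H_C$. By induction on the order, a finite chain of Darboux transformations leads from $H_B$ to $H_C$.

Let $\mathcal S$ be the set of kernels of scalar type whose coefficients are polynomial in $\lambda$ and whose propagators are obtained from $\Delta_B$ by finite chains. By (3.18), the entries of $\lambda\mathcal G$ lie in $\mathcal S$. They vanish at $\lambda=0$, because $\mathcal G$ solves a regular initial value problem and is entire in $\lambda$. It remains to show that an element of $\mathcal S$ which vanishes at $\lambda=0$ lies in $\lambda\mathcal S$. We write $\equiv$ for equality modulo $\lambda\mathcal S$.

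*Step II.* Take one of the propagators $\Delta$. Choose solutions $\chi_1,\chi_2$ of its equation at $\lambda=0$, with unit Wronskian, such that $\chi_1$, $\chi_2$ and $\chi_1+\chi_2$ have no zeros. Define
$$Z_{jl}=(\chi_j\partial-\chi_j')(\tilde\chi_l\tilde\partial-\tilde\chi_l')\Delta .$$
By (4.1), any element $g\in\mathcal S$ built from $\Delta$ alone is congruent to a $\lambda$-independent combination of $\Delta$, $\partial\Delta$, $\tilde\partial\Delta$ and $\partial\tilde\partial\Delta$. Equivalently, it is congruent to a combination of the four $Z_{jl}$.

Applying (4.5a) to the three solutions gives $Z_{11}\equiv Z_{22}\equiv0$ and $Z_{21}\equiv-Z_{12}$. At $\lambda=0$ the function $Z[\Delta]=Z_{12}$ is a Wronskian in each time, and it equals one. Therefore
$$g\equiv g|_{\lambda=0}\;Z[\Delta].\tag{4.6}$$

*Step III.* Apply (4.6) to both sides of (4.5b). Their common value is $-1$ at $\eta=\tilde\eta$, so at $\lambda=0$ it has no zeros on a small interval. It follows that $Z[\Delta]\equiv Z[\Delta^\sharp]$. All the $Z$'s are thus congruent, and $g\equiv g|_{\lambda=0}\,Z[\Delta_B]$ for every $g\in\mathcal S$. Taking for $g$ the entries of $\lambda\mathcal G$ shows that those of $\mathcal G$ lie in $\mathcal S$. This completes the proof.

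### 4.3 Consequences

The criterion excludes every medium with $c\neq1$. For $c=1$ it yields a simple test. Comparing coefficients in (4.3) gives Crum's formula [11],
$$U_C=U_B-2(\ln\mathcal W)'',$$
where $\mathcal W$ is the Wronskian of a basis of $\ker\mathcal T$. This kernel is spanned by generalized eigenfunctions of $H_B$. Hence $\mathcal W$ continues holomorphically along any complex path on which $a$ is holomorphic and non-zero, and any double pole of $U_C$ there has an integer coefficient.

At a zero of $w^2$ of order $j$, however, (3.12) gives a double pole with coefficient $j(j+2)/4$. This is not an integer when $j$ is odd. *A single complex zero of $\rho+p$ of odd order, at which $a$ is regular and non-zero, therefore rules out propagators of scalar type in every gauge.*

The four-dimensional radiation-matter transition is an example. In suitable units it has
$$a=\eta+\eta^2,\qquad w^2=\frac{2(1+3\eta+3\eta^2)}{a^2},\tag{4.7}$$
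and $w^2$ has two simple zeros, at which $a=-\frac13$.

On the other hand, the criterion admits more backgrounds than the locally diagonalizable family noted in [2]. Take $d=3$ and $v=1/w$, so that $U_B=v^{-2}$ and $U_C=U_B+v''/v$. Then $\mathcal T=\partial-\varrho$ obeys (4.3) for every solution of
$$\varrho'=v^{-2}-\varrho^2-\lambda_1,\qquad v''=-2\varrho'v,\tag{4.8}$$
and the scale factor follows from $(1/a)''=w^2/a$. The family of [2] has $w'=c_1+c_2w^2$, for which $v'=0$ implies $v''=0$. The solution of (4.8) with $\lambda_1=0$ and initial data $v=1$, $v'=\varrho=0$ has $v''=-2$ initially, so it lies outside that family.

## 5. The force due to a point mass

We return to arbitrary $a$, $K$ and $c$, and set $d=3$. A mass $m_s$ at rest at the origin contributes $-m_s\int d\eta\,a\Phi$ to the action. We may take $\sigma_{ij}=B_i=0$, which makes $\Phi$ the gauge invariant Bardeen potential [1]. The remaining equation is
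$$\mathcal Oq=\big(4\pi Gm_s\,\delta^3,\;0\big)^T.\tag{5.1}$$

The gauge condition $F_\mu=0$ reduces to $M=0$, whose general solution is $q=\mathbf t_C(a\Phi/w)$. By (3.16) we then have $\mathcal Oq=\mathbf t_C\,c^{-2}\mathcal D_C(a\Phi/w)$. Since $(\partial+u)w^{-1}=0$, both components of (5.1) hold exactly when
$$\mathcal D_C\Big(\frac{a\Phi}{w}\Big)=\frac{4\pi Gm_s\,c^2}{w}\,\delta^3 .\tag{5.2}$$

Let $x$ be the co-moving distance from the mass, let $r=ax$, and write
$$\Phi=-\frac{Gm_s}{a}\,\frac{\sqrt K}{\sin\sqrt Kx}\,f(\eta,x).$$
Equation (5.2) becomes
$$(\partial^2-U_C)\frac fw=c^2(\partial_x^2+4K)\frac fw,\qquad f(\eta,0)=1.\tag{5.3}$$
Now $(\partial^2-U_C)\,w^{-1}=-w$. Every solution which is smooth up to $x=0$ therefore has $\partial_x^2f=-(w^2/c^2+4K)$ there. As in [2], the force on a test mass $m$, with the Hubble flow removed, is $F=-(m/a)\,\partial_x\Phi$. Using (2.3) we obtain
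$$F=-Gmm_s\left[\frac1{r^2}+\frac{2\pi G(\rho+p)}{c^2}+\frac{11K}{6a^2}+O(r)\right].\tag{5.4}$$
The two constant terms are independent of the initial conditions. The first is the attraction of the hydrostatic halo familiar from the Jeans problem.

For $K=0$, $\beta>0$ and constant $c$, one can find solutions which vanish outside the sound horizon. These describe a mass compensated by the surrounding medium. Self-similar perturbations of fluid universes were studied in [12]. With $y=x/c\eta$ and $f=f(y)$, equation (5.3) reads $(y^2-1)f_{yy}=\beta(\beta+1)f$. Legendre's equation shows that the solution with $f(0)=1$ and $f(1)=0$ is
$$f=\int_y^1P_\beta(t)\,dt\Big/\int_0^1P_\beta(t)\,dt .\tag{5.5}$$
It can be continued by zero, because it vanishes on the characteristic $y=1$. A radiation fluid has $f=1-y^2$, so that inside the sound horizon $F=-Gmm_s\,(r^{-2}+3H^2)$, with $H=\mathcal H/a$.

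The denominator of (5.5) vanishes when $\beta$ is an even integer, and this includes the matter era $\beta=2$. In that case substitution in (5.3) verifies the solution
$$f=(1-y)\left(1+\tfrac32y\right)+\tfrac32\,y(1-y^2)\ln\frac{\eta(1-y)}{\eta_*},\tag{5.6}$$
where the constant $\eta_*$ fixes the amplitude of a free sound wave. With $y=r/3ct$ the force is
$$F=-\frac{Gmm_s}{r^2}\left[1+3y^2+\tfrac32y^3+3y^3\ln\frac{\eta(1-y)}{\eta_*}\right].\tag{5.7}$$

For $c=1$ and $\eta_*=\eta_1$, this is equation (4.20) of [2] without its two terms proportional to $\eta_1^{-2}$. The difference arises because the mass was switched on at the time $\eta_1$ in [2]. For such a source (3.20) gives $aM=4\pi Gm_s\,\Delta_B^{\rm ret}$, with the second point at the creation event. Inside the light cone this is proportional to $(\eta^2+\eta_1^2-x^2)/\eta^2\eta_1^2$, as the logarithmic term in (3.82) of [2] shows. But varying $B_i$ in (3.6) gives $\nabla_iM=0$ when $\sigma_{ij}=B_i=0$.

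The earlier field therefore violates the momentum constraint, whereas (5.6) solves all the linearized Einstein equations. The term $\frac{5000}9(r/t)^3$, which has the largest coefficient in the estimate (4.24) of [2], is absent from (5.7). The conclusion that the corrections are negligible for galaxies is unaffected.

## 6. Epilogue

Spatial flatness and unit sound speed are not needed for tractable Feynman rules. One local gauge separates the quadratic action into three blocks on every background with $\rho+p>0$ and $c^2>0$. The only mixed block is built from a first order operator and its adjoint, whose product in the reverse order is diagonal. The resulting propagators (3.19) and (3.26) cover closed and open universes, radiation fluids and inflation with a small sound speed, in any dimension $D\ge4$.

The further reduction to scalar propagators, found for de Sitter spacetime and the flat power laws, depends on the Darboux relation (4.3). When that relation fails, no choice of gauge can achieve it. We have proved this for flat analytic backgrounds and for kernels of the form (4.2). Coefficients which depend on the spatial separation, and derivatives with respect to a mass, lie outside that class.

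For a general scale factor the three mode equations must still be solved, as they must in any treatment of the physical perturbations. We have considered a single matter component and have computed no loops. The rules given here are the input for such computations.

## REFERENCES

[1] V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, *Phys. Rep.* **215** (1992) 203; J. Garriga and V. F. Mukhanov, *Phys. Lett.* **B458** (1999) 219.

[2] J. Iliopoulos, T. N. Tomaras, N. C. Tsamis and R. P. Woodard, *Nucl. Phys.* **B534** (1998) 419, gr-qc/9801028.

[3] N. C. Tsamis and R. P. Woodard, *Commun. Math. Phys.* **162** (1994) 217; R. P. Woodard, gr-qc/0408002.

[4] L. R. Abramo and R. P. Woodard, *Phys. Rev.* **D60** (1999) 044010, astro-ph/9811430.

[5] T. Janssen, S. P. Miao and T. Prokopec, arXiv:0807.0439; T. M. Janssen and T. Prokopec, arXiv:0807.0447.

[6] M. B. Fröb and W. C. C. Lima, *Class. Quantum Grav.* **35** (2018) 095010, arXiv:1711.08470.

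[7] J. Ramírez and S. Kopeikin, *Phys. Lett.* **B532** (2002) 1, gr-qc/0110071; G. Compère and Sk J. Hoque, arXiv:2601.01967.

[8] S. M. Kopeikin and A. N. Petrov, arXiv:1301.5706.

[9] A. Lichnerowicz, *Publ. Math. IHÉS* **10** (1961) 5; A. L. Besse, *Einstein Manifolds* (Springer, Berlin, 1987).

[10] C. Cheung, P. Creminelli, A. L. Fitzpatrick, J. Kaplan and L. Senatore, *JHEP* **0803** (2008) 014.

[11] M. M. Crum, *Quart. J. Math. Oxford* **6** (1955) 121.

[12] B. J. Carr and A. Yahil, *Astrophys. J.* **360** (1990) 330.
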